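\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of non-autonomous parabolic implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg and Bianchi proved that non-autonomous perturbations
$w_{k+1}=f(w_k)+\eps_{k,n}^2$ of Lavaurs type of a germ $f(w)=w+w^2+O(w^3)$
are asymptotic, after $n$ steps, to a Lavaurs map with an explicit phase.
We give a short proof of their theorem which uses no Fatou coordinates, exact or
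approximate, for the perturbed maps. We subtract from $w_k$ one explicit orbit of
a M\"obius map and rescale the difference. Up to a summable error, each increment of
the resulting sequence is a term of the phase plus a term which cancels by symmetry.
The same proof applies to a larger class of perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parabolic implosion and earlier work}
Consider a holomorphic germ
\begin{equation}\label{eq:f}
f(w)=w+w^2+aw^3+O(w^4).
\end{equation}
Adding a small constant $\eps^2>0$ to $f$ splits the parabolic point into two fixed
points. Orbits which used to converge to the origin now cross the gate between them
(the \emph{eggbeater}) in about $\pi/\eps$ steps. By the work of Douady and Lavaurs
\cite{Lav89,Dou94}, the corresponding long iterates accumulate on the
\emph{Lavaurs maps} $L_u$ of $f$. This phenomenon, called parabolic implosion, is
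usually established by constructing Fatou coordinates for the perturbed map, see
\cite{Shi00}.

In a skew product the perturbation changes along the orbit, and there is no longer a
single map to conjugate to a translation. Astorg, Buff, Dujardin, Peters, and Raissy
\cite{ABDPR16} treated one such sequence of perturbations by means of
\emph{approximate} Fatou coordinates, in their construction of wandering domains.
Vivas \cite{Viv20} studied more general sequences for the M\"obius map $w/(1-w)$,
where the problem becomes a linear recurrence; see also \cite{HSV26}. The general
case was settled by Astorg and Bianchi \cite{AB26}, again with approximate Fatou
coordinates. The aim of this note is to give a simpler proof of their theorem.

\subsection{The perturbations and the main result}
Starting from $w_0^{(n)}=w_0$, set
\begin{equation}\label{eq:w}
w_{k+1}^{(n)}=f(w_k^{(n)})+\eps_{k,n}^2,\qquad 0\le k\le n-1.
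\end{equation}
We assume that, for some $\alpha>0$ and uniformly in $k$,
\begin{equation}\label{eq:eps}
\eps_{k,n}=\frac{\pi}{n}+\frac{\pi}{n^2}\,\sigma_{k,n}+O\Big(\frac1{n^{2+\alpha}}\Big),
\qquad \sigma_{k,n}\in\C .
\end{equation}

\begin{thm}[Theorem 1.1, \cite{AB26}]\label{th:main}
Assume \eqref{eq:f}, \eqref{eq:w}, \eqref{eq:eps}, and
$\sup_{k,n}|\sigma_{k,n}|<\infty$. Set
\[
u_n:=\frac1n\sum_{k=0}^{n-1}\sigma_{k,n}\,G\Big(\frac{k+1}{n}\Big),
\qquad G(x):=2\sin^2(\pi x).
\]
Then, locally uniformly for $w_0$ in the parabolic basin $\bcal_f$,
\[
w_n^{(n)}=L_{u_n}(w_0)+o(1),\qquad n\to\infty .
\]
\end{thm}

If $f$ is not globally defined, the statement only makes sense where the Lavaurs maps
exist. Section \ref{ss:lavaurs} gives a formulation which covers this case too.

\subsection{The method and a consequence}
The map $w/(1-w)+2-2\cos(\pi/n)$ has an explicit real orbit $(v_k)$ crossing the
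eggbeater. We follow the rescaled difference
\[
x_k=s_k^2\,(w_k^{(n)}-v_k),\qquad s_k=\frac n\pi\sin\frac{k\pi}{n}.
\]
An algebraic identity gives
\[
x_{k+1}-x_k=\frac{\sigma_{k,n}}{n}\,G\Big(\frac{k+1}n\Big)
+(1-a)\,\frac{\cos^3(k\pi/n)}{s_k}
+O\big(\min(k,n-k)^{-3/2}\big)+o\Big(\frac1n\Big).
\]
The first terms add up to the phase. The second ones are odd under $k\mapsto n-k$, so
they cancel. Since the error is summable, it is enough to set aside a \emph{fixed}
number of steps at each end of the orbit, and these are handled by continuity.

For comparison, the proof in \cite{AB26} locates approximate fixed points, builds from
them a logarithmic coordinate, corrects it by a second change of variable, and controls
the inverses of both on a rectangle. It then matches the result with the Fatou
coordinates of $f$ at a time between $n^{1/2}$ and $n^{2/3}$ from each end. None of these
steps is needed here. The only result that we quote is the classical description of the
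Fatou coordinates of the unperturbed germ. In particular, we do not use Lavaurs' theorem.

Several ingredients are borrowed. The division of the orbit into three parts follows
\cite{ABDPR16,AB26}. The comparison with the Chebyshev recurrence satisfied by $s_k$,
and the sum of the perturbations against the weight $\sin^2$, appear in the work of
Vivas \cite{Viv20} on the M\"obius case. Subtracting a particular solution is the
classical way of treating a Riccati equation. Our contribution is the observation that,
in the variable $x_k$, an arbitrary germ differs from the M\"obius one only by an odd
term and a summable error.

The perturbation enters the recurrence for $x_k$ as an exact additive term, so that only
its partial sums matter. The proof therefore also gives the following statement.

\begin{coro}\label{cor:general}
Assume \eqref{eq:f} and \eqref{eq:w}. Instead of \eqref{eq:eps}, suppose that
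$\max_k|\eps_{k,n}|\to0$ and that the sums
\[
U_{m,n}:=\frac12\sum_{k=0}^{m-1}\Big(\frac{n^2\eps_{k,n}^2}{\pi^2}-1\Big)\,
G\Big(\frac{k+1}{n}\Big),\qquad 0\le m\le n,
\]
are bounded independently of $m$ and $n$. Then the conclusion of Theorem
\ref{th:main} holds with $u_n:=U_{n,n}$.
\end{coro}

\subsection{Structure of the paper}
Section \ref{s:prelim} concerns the unperturbed germ. In Section \ref{s:model} we
introduce $v_k$ and $x_k$ and compute the increments of $x_k$. We add them up in Section
\ref{s:proof} to obtain Theorem \ref{th:main}. Corollary \ref{cor:general} is deduced in
Section \ref{s:corollary}.

\section{Preliminaries and notations}\label{s:prelim}

We fix a representative $f\colon V\to\C$ of the germ \eqref{eq:f}, where $V\subset\C$ is
open, and we set $b:=1-a$. Iterates are taken on their natural domains, and $\log$ is the
principal branch.

\subsection{Fatou coordinates}\label{ss:fatou}
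We use the following standard facts, see \cite[\S 10]{Mil06}, \cite{Shi00}, or the
appendix of \cite{ABDPR16}. For $r>0$ small, consider the petals
$P^\iota:=\{|w+r|<r\}$ and $P^o:=\{|w-r|<r\}$, and the basin
$\bcal_f:=\bigcup_{N\ge0}f^{-N}(P^\iota)$.
\begin{itemize}
\item We have $Nf^N\to-1$ locally uniformly on $\bcal_f$, and there is a holomorphic
function $\phi^\iota\colon\bcal_f\to\C$ with $\phi^\iota\circ f=\phi^\iota+1$.
\item There is a conformal map $\phi^o$ from $P^o$ onto a domain $\Omega$ such that
$\Omega-1\subset\Omega$, $\bigcup_{N\geq 0}(\Omega+N)=\C$, and
$f\big((\phi^o)^{-1}(\zeta-1)\big)=(\phi^o)^{-1}(\zeta)$ for $\zeta\in\Omega$.
\item These maps can be normalized so that
\begin{equation}\label{eq:fatou}
\phi^\iota(w)=-\frac1w+b\log(-w)+o(1),\qquad
\phi^o(w)=-\frac1w+b\log w+o(1)
\end{equation}
as $w\to0$ with $|\arg(-w)|\le\pi/4$ and $|\arg w|\le\pi/4$, respectively.
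\end{itemize}
The normalization \eqref{eq:fatou} is that of \cite{AB26}.

\subsection{Lavaurs maps}\label{ss:lavaurs}
The inverse of $\phi^o$ is extended by the formula
\begin{equation}\label{eq:Psi}
\Psi(\zeta):=f^N\big((\phi^o)^{-1}(\zeta-N)\big),\qquad N\ge 0,\quad \zeta-N\in\Omega .
\end{equation}
Neither the existence nor the value of the right-hand side depends on $N$. Hence $\Psi$
is holomorphic on an open set $\dcal\subset\C$. The Lavaurs map of phase $u$ is
\[
L_u(w):=\Psi(\phi^\iota(w)+u).
\]

We will prove Theorem \ref{th:main} in the following form. \emph{Let $K\subset\bcal_f$ be
a compact set such that}
\begin{equation}\label{eq:K}
\text{\emph{the sets $\phi^\iota(K)+u_n$, for $n$ large, lie in a fixed compact subset of $\dcal$.}}
\end{equation}
\emph{Then $w_n^{(n)}$ is defined on $K$ for $n$ large, and
$w_n^{(n)}-L_{u_n}(w_0)\to0$ uniformly on $K$.}
In \cite{AB26} the map $\Psi$ is taken to be defined on all of $\C$, as happens when $f$
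is entire. In that case \eqref{eq:K} holds for every $K$, because $(u_n)$ is bounded.

The Fatou coordinates will be used only through the next lemma, a variant of the usual
limit formulas.

\begin{lem}\label{l:limits}
As $N\to\infty$, we have
\begin{enumerate}
\item $N^2f^N(w)+N-b\log N\to\phi^\iota(w)$, locally uniformly on $\bcal_f$;
\item $\displaystyle\Psi_N(\zeta):=f^N\Big(\frac1N+\frac{\zeta+b\log N}{N^2}\Big)\to\Psi(\zeta)$,
locally uniformly on $\dcal$. In particular, $\Psi_N$ is defined on any given compact
subset of $\dcal$ for $N$ large.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $N-N^2/(N+y)=y+o(1)$ whenever $y=O(\log N)$.

(1) Set $z:=f^N(w)$. We have $Nz\to-1$ and $\phi^\iota(z)=\phi^\iota(w)+N$, so
\eqref{eq:fatou} gives $-1/z=N+y$ with $y=\phi^\iota(w)+b\log N+o(1)$. Hence
$N^2z+N=y+o(1)$.

(2) Set $y:=\zeta+b\log N$ and $z:=(N+y)/N^2$. Then $Nz\to1$, so $z\in P^o$ for $N$
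large, and $N-1/z=y+o(1)$. By \eqref{eq:fatou} we get $\phi^o(z)+N=\zeta+o(1)$. By
\eqref{eq:Psi}, $f^N(z)$ is defined and equal to $\Psi(\zeta+o(1))$.
\end{proof}

\section{A model orbit for non-autonomous perturbations}\label{s:model}

From now on the dependence on $n$ is mostly left implicit; for instance
$w_k=w_k^{(n)}$.

\subsection{The orbit $v_k$}
Set
\[
\theta:=\frac\pi n,\qquad \lambda:=2-2\cos\theta,\qquad
s_k:=\frac{\sin k\theta}{\theta},\qquad d_k:=\min(k,n-k).
\]
For $0\le k\le n$, the concavity of the sine and Taylor's formula give
\begin{equation}\label{eq:s}
\frac{d_k}{2}\le s_k=s_{n-k}\le d_k,\qquad |s_{k+1}-s_k-\cos k\theta|\le\theta .
\end{equation}
For $1\le k\le n-1$ we define
\[
v_k:=1-\frac{s_{k+1}}{s_k}.
\]
Dividing the identity $s_{k+2}+s_k=(2-\lambda)s_{k+1}$ by $s_{k+1}$, we obtain
\begin{equation}\label{eq:v}
v_{k+1}=\frac{v_k}{1-v_k}+\lambda,\qquad 1\le k\le n-2 .
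\end{equation}

\subsection{The coordinate $x_k$}

\begin{defi}
We set
\[
x_k:=s_k^2\,(w_k-v_k),\qquad
c_k:=\frac{\cos^3k\theta}{s_k},\qquad
p_k:=s_{k+1}^2\,(\eps_{k,n}^2-\lambda),
\]
where $1\le k\le n-1$ for $x_k$ and $c_k$, and $0\le k\le n-1$ for $p_k$.
\end{defi}

The following estimate is the heart of the proof. It makes no assumption on
$\eps_{k,n}$.

\begin{prop}\label{p:step}
There are constants $C>0$ and $N_0\ge2$, depending only on $f$, with the following
property. If $d_k\ge N_0$ and $|x_k|\le d_k^{1/4}$, then $w_{k+1}$ is defined and
\[
|x_{k+1}-x_k-p_k-b\,c_k|\le C\,d_k^{-3/2}.
\]
\end{prop}

\begin{proof}
Write $d:=d_k$, and note that $\theta=O(1/d)$. By \eqref{eq:s},
\begin{equation}\label{eq:sw}
s_kw_k=s_k-s_{k+1}+\frac{x_k}{s_k}=-\cos k\theta+O(d^{-3/4}).
\end{equation}
In particular $w_k=O(1/d)$. If $N_0$ is large, $w_k$ thus lies in a fixed small disc
around $0$, on which $|w|\le 1/2$ and
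\[
f(w)=\frac{w}{1-w}+\rho(w),\qquad \rho(w)=-bw^3+O(w^4).
\]
Subtracting \eqref{eq:v} from \eqref{eq:w} gives
\[
w_{k+1}-v_{k+1}=\frac{w_k-v_k}{(1-w_k)(1-v_k)}+\rho(w_k)+\eps_{k,n}^2-\lambda .
\]
We multiply by $s_{k+1}^2=s_k^2(1-v_k)^2$ and use
$\frac{1-v_k}{1-w_k}=1+\frac{w_k-v_k}{1-w_k}$. This yields the exact identity
\[
x_{k+1}=x_k+\frac{x_k^2}{s_k^2\,(1-w_k)}+s_{k+1}^2\,\rho(w_k)+p_k .
\]
The second term on the right is $O(d^{-3/2})$. For the third one, the relation
$s_{k+1}^2=s_k^2+O(d)$ and \eqref{eq:sw} give
\[
s_{k+1}^2\,\rho(w_k)=-b\,\frac{(s_kw_k)^3}{s_k}+O(d^{-2})=b\,c_k+O(d^{-7/4}).
\qedhere
\]
\end{proof}

It remains to sum the two explicit terms $c_k$ and $p_k$.

\begin{lem}\label{l:c}
For $1\le N\le k\le n-N$ we have
$\displaystyle\Big|\sum_{j=N}^{k-1}c_j\Big|\le\sum_{j=N}^{d_k}\frac2j$.
\end{lem}

\begin{proof}
By \eqref{eq:s}, $|c_j|\le2/j$ for $j\le n/2$. This settles the case $k\le n/2$. If
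$k>n/2$, the terms with $n-k<j<k$ add up to zero, because $c_{n-j}=-c_j$. The remaining
indices satisfy $N\le j\le n-k=d_k$.
\end{proof}

\begin{lem}\label{l:p}
Under the assumptions of Theorem \ref{th:main}:
\begin{enumerate}
\item there is $M$, independent of $n$, such that $\big|\sum_{j=l}^{m-1}p_j\big|\le M$
for $0\le l\le m\le n$;
\item for every fixed $N$, we have $\sum_{j=N}^{n-N-1}p_j=u_n+o(1)$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\eps_{j,n}^2=\theta^2(1+2\sigma_{j,n}/n+o(1/n))$ and
$\lambda=\theta^2(1+O(1/n^2))$. Hence, uniformly in $j$,
\[
p_j=\frac{\sigma_{j,n}}{n}\,G\Big(\frac{j+1}{n}\Big)+o\Big(\frac1n\Big)=O\Big(\frac1n\Big).
\]
Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Fix a compact set $K\subset\bcal_f$ satisfying \eqref{eq:K}, and let $w_0\in K$. We cut
the orbit at the times $N$ and $n-N$, where $N$ does not depend on $n$. We say that a
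property holds \emph{for $n\gg N\gg1$} if, for every large enough $N$, it holds for all
$w_0\in K$ and all $n$ beyond a threshold depending on $N$. We write $X\approx Y$ if, for
every $\delta>0$, both sides are defined and $|X-Y|\le\delta$ for $n\gg N\gg1$.

Since $\max_k|\eps_{k,n}|\to0$, the continuity of $f$ gives the following fact.
\begin{itemize}
\item[$(*)$] For fixed $N$ and as $n\to\infty$, the composition of the first $N$ maps
$f+\eps_{k,n}^2$ converges to $f^N$, uniformly on compact subsets of the domain of $f^N$.
So does the composition of the last $N$ maps.
\end{itemize}

\subsection{Entering the eggbeater}
For fixed $N$ and as $n\to\infty$, we have $s_N\to N$, $v_N\to-1/N$ and, by $(*)$,
$w_N\to f^N(w_0)$. Hence $x_N\to N^2f^N(w_0)+N$ uniformly on $K$, and Lemma
\ref{l:limits}(1) gives
\begin{equation}\label{eq:enter}
x_N\approx\phi^\iota(w_0)+b\log N .
\end{equation}

\subsection{Passing through the eggbeater}

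\begin{prop}\label{p:middle}
We have $x_{n-N}\approx x_N+u_n$.
\end{prop}

\begin{proof}
We work with $n\gg N\gg1$. We may then assume that $N\ge N_0$, that $n>2N$, that
$|x_N|\le(1+|b|)\log N$ (by \eqref{eq:enter}), and that
\begin{equation}\label{eq:N}
(1+3|b|)\log d+M+6C\le d^{1/4}\qquad\text{for all } d\ge N .
\end{equation}

We show by induction that $x_k$ is defined and $|x_k|\le d_k^{1/4}$ for
$N\le k\le n-N$. Take such a $k$, and assume the claim for all $j$ with $N\le j<k$
(an empty assumption if $k=N$). Proposition \ref{p:step} applies to each of these $j$,
so $x_k$ is defined. We sum its estimates, using Lemma \ref{l:c} and
\[
\sum_{j=N}^{n-N}d_j^{-3/2}\le2\sum_{j\ge N}j^{-3/2}\le \frac{6}{\sqrt N},
\]
and we obtain
\begin{equation}\label{eq:sum}
\Big|x_k-x_N-\sum_{j=N}^{k-1}p_j\Big|\le|b|\sum_{j=N}^{d_k}\frac2j+\frac{6C}{\sqrt N}.
\end{equation}
As $2\le N\le d_k$, Lemma \ref{l:p}(1) and \eqref{eq:N} now give
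\[
|x_k|\le(1+|b|)\log N+M+2|b|\log d_k+6C\le d_k^{1/4},
\]
which completes the induction.

For $k=n-N$ we have $d_k=N$, so the right-hand side of \eqref{eq:sum} equals
$2|b|/N+6C/\sqrt N$. We conclude by Lemma \ref{l:p}(2).
\end{proof}

\subsection{Exiting the eggbeater}
Define $\xi$ by
\begin{equation}\label{eq:xi}
w_{n-N}=\frac1N+\frac{\xi+b\log N}{N^2}.
\end{equation}
For fixed large $N$ and as $n\to\infty$, we have $s_{n-N}=s_N\to N$ and
$v_{n-N}=1-s_{N-1}/s_N\to1/N$, while $|x_{n-N}|\le N^{1/4}$ by the induction above.
Therefore
\[
\xi+b\log N=N^2\Big(v_{n-N}-\frac1N\Big)+\frac{N^2}{s_N^2}\,x_{n-N}\approx x_{n-N}.
\]
We combine this with Proposition \ref{p:middle} and \eqref{eq:enter}. The terms
$b\log N$ cancel, and we are left with
\begin{equation}\label{eq:exit}
\xi\approx\phi^\iota(w_0)+u_n .
\end{equation}

\subsection{End of the proof of Theorem \ref{th:main}}
By \eqref{eq:K} and \eqref{eq:exit}, there is a compact set $Q\subset\dcal$ which
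contains both $\xi$ and $\phi^\iota(w_0)+u_n$ for $n\gg N\gg1$. By \eqref{eq:xi} and
Lemma \ref{l:limits}(2), the point $w_{n-N}$ then lies in a compact subset of the domain
of $f^N$ which does not depend on $n$. We apply in turn $(*)$, Lemma \ref{l:limits}(2),
and \eqref{eq:exit} together with the uniform continuity of $\Psi$ on $Q$:
\begin{equation}\label{eq:end}
w_n\approx f^N(w_{n-N})=\Psi_N(\xi)\approx\Psi(\xi)\approx
\Psi(\phi^\iota(w_0)+u_n)=L_{u_n}(w_0).
\end{equation}
The first and last terms do not depend on $N$. Hence their difference tends to $0$ as
$n\to\infty$, uniformly on $K$. \qed

\begin{rem}
If $f$ is a rational map acting on the Riemann sphere, then $\Psi$ is meromorphic on
$\dcal=\C$, and the theorem holds on the whole basin for the spherical distance. It is
enough to use this distance in Lemma \ref{l:limits}(2), in $(*)$, and in \eqref{eq:end}.
Property $(*)$ persists because $w\mapsto w+\eps^2$ tends to the identity uniformly on
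the sphere as $\eps\to0$.
\end{rem}

\section{Proof of Corollary \ref{cor:general}}\label{s:corollary}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Section \ref{s:proof} uses nothing about the perturbations except
$\max_k|\eps_{k,n}|\to0$ and the two conclusions of Lemma \ref{l:p}. We check the latter
with $u_n=U_{n,n}$.

Since $\lambda/\theta^2=1+O(1/n^2)$, we have $p_k=U_{k+1,n}-U_{k,n}+O(1/n^2)$. Thus
\[
\sum_{j=l}^{m-1}p_j=U_{m,n}-U_{l,n}+O\Big(\frac1n\Big).
\]
This gives (1), as well as $\sum_{j=0}^{n-1}p_j=U_{n,n}+o(1)$. If $N$ is fixed and $j<N$
or $j\ge n-N$, then $0\le s_{j+1}\le N$, so that
$|p_j|\le N^2(|\eps_{j,n}|^2+\lambda)\to0$. Removing these $2N$ terms gives (2).
\end{proof}

\end{document}
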